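\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Modulated ergodic theorems on spaces not containing $\ell_1$]{Modulated mean ergodic theorems on Banach spaces not containing $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the bounded sequences $(a_n)$ for which the averages $\frac1N\sum_{n\le N}a_nT^nx$ converge for every power bounded operator $T$ on every Banach space not containing $\ell_1$. They are the sequences whose spectral measures have no atoms, and it is enough to test on $c_0$. In particular, M\"obius weighted averages tend to zero in norm on all these spaces. This answers a question of el Abdalaoui and Lin, and it solves in the negative their problem whether such convergence forces reflexivity. On spaces of nontrivial type we obtain convergence in operator norm, with a rate.
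\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a power bounded operator on a complex Banach space $E$ and let $a=(a_n)_{n\in\N}$ be a bounded sequence of complex numbers. This note deals with the modulated averages
\[
A_N(a,T):=\frac1N\sum_{n=1}^N a_nT^n .
\]
One says that $a$ \emph{modulates} $T$ if $(A_N(a,T)x)_{N\in\N}$ converges in norm for every $x\in E$. On a reflexive space $E\neq\{0\}$, the sequence $a$ modulates all power bounded operators if and only if it is a \emph{Hartman sequence}, i.e.\ $\frac1N\sum_{n\le N}a_n\zeta^n$ converges for every $\zeta$ in the unit circle $\T$, see \cite[Theorem 1.2]{LOT}. The proof uses the Jacobs--de Leeuw--Glicksberg decomposition, which is not available in general: every non-reflexive space with a basis carries a power bounded operator that is not even mean ergodic \cite{FLW}. We solve the corresponding problem for the class of spaces containing no isomorphic copy of $\ell_1$. This class includes $c_0$, the James space, and every space with separable dual.

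Modulated averages have been studied for Dunford--Schwartz operators \cite{LOT}, for weakly almost periodic operators \cite{EL}, and, in the form of weak mixing, on spaces not containing $\ell_1$ \cite{JL}. Motivated by Sarnak's conjecture, el Abdalaoui and Lin \cite{AL} recently considered the M\"obius function $\mu$ and the property
\begin{equation}\label{eq:weak Moebius}
\forall\,x\in E:\quad \lim_{N\to\infty}A_N(\mu,T)x=0\ \text{ weakly}.
\end{equation}
They prove norm convergence for weakly almost periodic operators, and convergence in operator norm for polynomially bounded ones. On spaces not containing $\ell_1$ they prove norm convergence under additional spectral and ergodic assumptions, and they derive \eqref{eq:weak Moebius} for invertible $T$ with $\sup_{n\in\Z}\|T^n\|<\infty$ from results on tame systems \cite{GM,HWY}, see \cite[Theorems 2.6, 2.8 and 2.11]{AL}. In \cite[Section 6]{AL} they ask whether \eqref{eq:weak Moebius} holds for every power bounded operator on such a space. They also ask whether a space on which all power bounded operators satisfy \eqref{eq:weak Moebius} must be reflexive (Problem 1), and whether rigid contractions on separable spaces satisfy \eqref{eq:weak Moebius} (Problem 2). In topological dynamics, the results closest to ours are those of \cite{AKLR} on uniform M\"obius disjointness and those of \cite{KKLR}, where the sequences orthogonal to systems with discrete spectrum are described.

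The plan of the note is the following. Section \ref{sec:general} contains a spectral criterion for norm convergence (Theorem \ref{theo:criterion}) and an operator norm estimate on spaces of nontrivial type (Theorem \ref{theo:type}). In Section \ref{sec:weights} we show that a bounded sequence modulates all power bounded operators on all spaces not containing $\ell_1$ precisely when its spectral measures have no atoms (Theorem \ref{theo:main}). As a consequence, we determine the bounded modulating sequences of every space with an unconditional basis (Corollary \ref{coro:trichotomy}). In Section \ref{sec:Moebius} we answer the first question of el Abdalaoui and Lin affirmatively, with norm convergence in place of weak convergence (Theorem \ref{theo:Moebius}), so that their Problem 1 has a negative solution. We also note that Problem 2 has a positive solution by the two-point correlation theorem of the recent preprint \cite{OAI} (Corollary \ref{coro:rigid}). Nothing else in the note depends on that preprint.

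\section{General results on modulated averages}\label{sec:general}

Throughout, $T$ is a power bounded operator on a complex Banach space $E\ne\{0\}$, $T'$ is its transpose, and $M:=\sup_{n\ge0}\|T^n\|$.

Let $U$ be an isometry of a Hilbert space. The \emph{spectral measure} of a vector $f$ is the finite positive Borel measure $\sigma_f$ on $\T$ with $\int z^h\,d\sigma_f=\langle U^hf,f\rangle$ for all $h\in\N_0$. Since $U$ has a unitary extension, the spectral theorem shows that $\sigma_f$ exists and that vectors with mutually singular spectral measures are orthogonal.

A finite positive Borel measure $\sigma$ on $\T$ is a \emph{spectral measure of the bounded sequence $a$} if there are integers $N_j\to\infty$ such that
\[
\forall\,h\in\N_0:\quad \int z^h\,d\sigma=\lim_{j\to\infty}\frac1{N_j}\sum_{n=1}^{N_j}a_{n+h}\overline{a_n}.
\]
We call $a$ \emph{diffuse} if none of its spectral measures has an atom. Expanding the square, we obtain for $\zeta\in\T$ and $H\in\N$
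\begin{equation}\label{eq:atoms}
\lim_{j\to\infty}\frac1{N_j}\sum_{n=1}^{N_j}\Big|\frac1H\sum_{h=1}^Ha_{n+h}\overline{\zeta}^{\,h}\Big|^2
=\int\Big|\frac1H\sum_{h=1}^H(z\overline\zeta)^h\Big|^2d\sigma(z)\ge\sigma(\{\zeta\}).
\end{equation}

We also attach spectral measures to vectors of $E$. The set
\[
B:=\{\varphi\in E':\ \|(T')^n\varphi\|\le M\text{ for all }n\in\N_0\}
\]
is weak$^*$ compact, is mapped into itself by $T'$, and contains the unit ball of $E'$. If $\nu$ is a $T'$-invariant Radon probability measure on $B$, then $U_\nu f:=f\circ T'$ defines an isometry of $L^2(\nu)$. The operator
\[
J_\nu:E\to L^2(\nu),\quad (J_\nu y)(\varphi):=\varphi(y),
\]
satisfies $\|J_\nu\|\le M$ and $J_\nu T=U_\nu J_\nu$. The measures $\sigma_{J_\nu x}$, with $\nu$ ranging over all such invariant measures, are called the \emph{spectral measures of $x$}.

For two scalar sequences, the principle behind the next result goes back to \cite{CKM}. We let the functional vary with the length of the average, which is in the spirit of the uniform disjointness arguments of \cite{AKLR,KKLR}. The image of a measure $\sigma$ under $z\mapsto\overline z$ is denoted by $\check\sigma$.

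\begin{theorem}\label{theo:criterion}
Let $a$ be a bounded sequence and $x\in E$. Assume that $\check\sigma$ and $\sigma'$ are mutually singular whenever $\sigma$ is a spectral measure of $a$ and $\sigma'$ is a spectral measure of $x$. Then $\lim_{N\to\infty}\|A_N(a,T)x\|=0$.
\end{theorem}

\begin{proof}
If not, there are $\delta>0$, integers $N_j\to\infty$ and $\varphi_j\in E'$ with $\|\varphi_j\|=1$ such that $\varphi_j(A_{N_j}(a,T)x)$ is real and at least $\delta$. Put $a_0:=0$, let $D$ be a closed disc containing all $a_n$, and let $S$ be the left shift on $D^{\N_0}$. On the compact space $B\times D^{\N_0}$ we consider the continuous map $\Theta:=T'\times S$ and the probability measures
\[
\rho_j:=\frac1{N_j}\sum_{n=1}^{N_j}\delta_{\Theta^n(\varphi_j,a)}.
\]
Let $\rho$ be a weak$^*$ cluster point of $(\rho_j)_{j\in\N}$. The image of $\rho_j$ under $\Theta$ differs from $\rho_j$ by a measure of norm at most $2/N_j$. Hence $\rho$ is $\Theta$-invariant, and $UF:=F\circ\Theta$ defines an isometry of $L^2(\rho)$.

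The functions $f(\varphi,b):=\varphi(x)$ and $g(\varphi,b):=b_0$ are continuous, and $\int fg\,d\rho_j=\varphi_j(A_{N_j}(a,T)x)$. Therefore
\begin{equation}\label{eq:not orthogonal}
\langle f,\overline g\rangle_{L^2(\rho)}=\int fg\,d\rho\ge\delta.
\end{equation}
The first marginal $\nu$ of $\rho$ is $T'$-invariant and $\sigma_f=\sigma_{J_\nu x}$, so $\sigma_f$ is a spectral measure of $x$. Next, $(\langle U^hg,g\rangle)_{h\in\N_0}$ is a cluster point, as $j\to\infty$, of
\[
\Big(\frac1{N_j}\sum_{n=1}^{N_j}a_{n+h}\overline{a_n}\Big)_{h\in\N_0}
\]
in the metrizable space $\C^{\N_0}$. It is thus the limit of a subsequence, so $\sigma_g$ is a spectral measure of $a$. Since $\sigma_{\overline g}=\check\sigma_g$, the hypothesis implies that $f$ and $\overline g$ are orthogonal. This contradicts \eqref{eq:not orthogonal}.
\end{proof}

A subset of $E$ is \emph{weakly precompact} if each sequence in it has a weakly Cauchy subsequence. By the theorem of Rosenthal \cite{Ro}, in the complex version of Dor \cite{Dor}, all bounded subsets of $E$ are weakly precompact if and only if $E$ does not contain $\ell_1$. Part (a) below is a linear counterpart of the fact that invariant measures of tame systems have discrete spectrum \cite{Hu}. It needs neither invertibility nor control of the whole orbit.

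\begin{proposition}\label{prop:vector}
Let $\sigma$ be a spectral measure of $x\in E$.
\begin{enumerate}
\item[(a)] If $\{T^nx:\,n\in\Lambda\}$ is weakly precompact for some $\Lambda\subseteq\N$ of positive upper density, then $\sigma$ is purely atomic.
\item[(b)] The support of $\sigma$ is contained in the spectrum of $T$.
\item[(c)] If $T^{n_k}x\to x$ weakly for some integers $n_k\to\infty$, then $\sigma$ is singular with respect to Lebesgue measure.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma=\sigma_{J_\nu x}$. For $n,m\in\N_0$ we have
\begin{equation}\label{eq:isometry}
\|z^n-z^m\|_{L^2(\sigma)}=\|J_\nu T^nx-J_\nu T^mx\|_{L^2(\nu)}.
\end{equation}
By dominated convergence, $J_\nu$ maps weakly Cauchy sequences to norm convergent sequences, and weakly null sequences to norm null sequences.

(a) By \eqref{eq:isometry}, the set $\{z^n:\,n\in\Lambda\}$ is totally bounded in $L^2(\sigma)$, and hence in $L^2(\sigma_c)$, where $\sigma_c$ is the continuous part of $\sigma$. Suppose that $c:=\sigma_c(\T)>0$. Split $\Lambda$ into finitely many sets such that $\|z^n-z^m\|^2_{L^2(\sigma_c)}\le c$ whenever $n$ and $m$ belong to the same set. One of these sets, say $\Lambda_0$, has positive upper density. Fixing $m\in\Lambda_0$, we get
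\[
\forall\,n\in\Lambda_0:\quad\operatorname{Re}\int z^{n-m}\,d\sigma_c\ge \frac c2 .
\]
This is impossible, since $\frac1H\sum_{h=1}^H|\int z^h\,d\sigma_c|^2\to0$ by Wiener's lemma.

(b) Let $\zeta\in\T$ belong to the resolvent set of $T$ and put $r:=\|(\zeta-T)^{-1}\|^{-1}$. For $k\in\N$ let $y_k:=(\zeta-T)^{-k}x$. Then $J_\nu x=(\zeta-U_\nu)^kJ_\nu y_k$, so $d\sigma=|\zeta-z|^{2k}\,d\sigma_{J_\nu y_k}$. Consequently
\[
\sigma(\{z\in\T:\,|z-\zeta|<r/2\})\le(r/2)^{2k}\|J_\nu y_k\|^2\le4^{-k}M^2\|x\|^2,
\]
and the right hand side tends to $0$ as $k\to\infty$.

(c) By \eqref{eq:isometry}, $z^{n_k}\to1$ in $L^2(\sigma)$. For the absolutely continuous part $\sigma_{ac}$ of $\sigma$ this gives $\int z^{n_k}\,d\sigma_{ac}\to\sigma_{ac}(\T)$, so $\sigma_{ac}=0$ by the Riemann--Lebesgue lemma.
\end{proof}

Purely atomic measures are singular to measures without atoms. Thus Theorem \ref{theo:criterion} and Proposition \ref{prop:vector} have the following consequence.

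\begin{corollary}\label{coro:diffuse}
Let $a$ be diffuse and $x\in E$. Then $\|A_N(a,T)x\|\to0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\{T^nx:\,n\in\Lambda\}$ is weakly precompact for some $\Lambda\subseteq\N$ of positive upper density.
\item[(b)] The spectrum of $T$ meets $\T$ in a countable set.
\end{enumerate}
\end{corollary}

We turn to the operator norm. The space $E$ has \emph{type} $p\in\,]1,2]$ with constant $\tau\ge1$ if
\[
\mathbb E\Big\|\sum_{i=1}^k\epsilon_iy_i\Big\|\le\tau\Big(\sum_{i=1}^k\|y_i\|^p\Big)^{1/p}
\]
for all $k\in\N$ and $y_1,\dots,y_k\in E$, where the $\epsilon_i$ are independent random signs. The proof of the next theorem uses Maurey's random sampling method \cite{Pi}.

\begin{theorem}\label{theo:type}
Let $E$ have type $p>1$ with constant $\tau$, let $|a_n|\le1$ for all $n$, and put
$\varepsilon_N:=\max_{\zeta\in\T}\big|\frac1N\sum_{n=1}^Na_n\zeta^n\big|$. Then
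\[
\forall\,N,k\in\N:\quad\|A_N(a,T)\|\le M^2\Big(7\tau\,k^{\frac1p-1}+2\sqrt k\,5^k\varepsilon_N\Big).
\]
In particular, $\|A_N(a,T)\|\to0$ whenever $\varepsilon_N\to0$.
\end{theorem}

\begin{proof}
Fix $N$, $k$ and $x\in E$ with $\|x\|\le1$. We may assume that $a_n=0$ for $n>N$. Let $H:=\lceil N/k\rceil$ and
\[
z_l:=\frac1H\sum_{h=1}^Ha_{l+h}T^hx,\qquad 0\le l<N.
\]
Then $\sum_lT^lz_l=\sum_{n=1}^N\frac{\min(n,H)}{H}\,a_nT^nx$. Since $H-1\le N/k$, it follows that
\begin{equation}\label{eq:blocks}
\|A_N(a,T)x\|\le\frac Mk+\frac MN\sum_{l=0}^{N-1}\|z_l\|.
\end{equation}
For $\psi\in E'$ with $\|\psi\|\le1$, Plancherel's theorem yields
\begin{equation}\label{eq:Plancherel}
\frac1N\sum_{l=0}^{N-1}|\psi(z_l)|^2\le\frac{(N\varepsilon_N)^2}{NH^2}\sum_{h=1}^H|\psi(T^hx)|^2\le k\,\varepsilon_N^2M^2 .
\end{equation}

Choose $h_1,\dots,h_k$ independently and uniformly in $\{1,\dots,H\}$ and set
\[
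w_l:=\frac1k\sum_{i=1}^ka_{l+h_i}T^{h_i}x.
\]
The vectors $a_{l+h_i}T^{h_i}x$ are independent, have mean $z_l$, and have norm at most $M$. Symmetrization and the type inequality give $\mathbb E\|w_l-z_l\|\le2\tau Mk^{1/p-1}$ for each $l$. Hence we can fix $h_1,\dots,h_k$ such that
\begin{equation}\label{eq:sampling}
\frac1N\sum_{l=0}^{N-1}\|w_l-z_l\|\le2\tau Mk^{\frac1p-1}.
\end{equation}

All $w_l$ lie in the span $F$ of $T^{h_1}x,\dots,T^{h_k}x$. As $F'$ has real dimension at most $2k$, its unit ball has a $\frac12$-net with at most $5^{2k}$ elements. Extending these by the Hahn--Banach theorem, we obtain a subset $\Psi$ of the unit ball of $E'$ with at most $5^{2k}$ elements such that $\|w\|\le2\max_{\psi\in\Psi}|\psi(w)|$ for all $w\in F$. Therefore
\[
\|z_l\|\le3\|w_l-z_l\|+2\Big(\sum_{\psi\in\Psi}|\psi(z_l)|^2\Big)^{1/2}.
\]
We average over $l$ and apply \eqref{eq:sampling}, the Cauchy--Schwarz inequality and \eqref{eq:Plancherel} to get
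\[
\frac1N\sum_{l=0}^{N-1}\|z_l\|\le6\tau Mk^{\frac1p-1}+2\sqrt k\,5^k\varepsilon_NM .
\]
Inserting this into \eqref{eq:blocks} proves the estimate. For the last assertion, let first $N$ and then $k$ tend to infinity.
\end{proof}

\section{Modulating sequences on spaces not containing $\ell_1$}\label{sec:weights}

By Corollary \ref{coro:diffuse}, diffuse sequences modulate all power bounded operators on spaces not containing $\ell_1$. We now show that no other bounded sequence does so, not even on $c_0$. The test sequences are constant on longer and longer blocks, like those used in \cite{AKLR}. They take only two values, and this makes their orbit closures countable.

A \emph{jump} of $\xi\in\{0,1\}^\Z$ is an integer $n$ with $\xi_n\ne\xi_{n+1}$. For $I\subseteq\N$ we regard the indicator function $1_I$ as an element of $\{0,1\}^\Z$.

\begin{lemma}\label{lem:test set}
Let $|b_n|\le1$ for all $n\in\N$, and let $c>0$ be such that
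\[
\forall\,H\in\N:\quad\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\Big|\frac1H\sum_{h=1}^Hb_{n+h}\Big|\ge c.
\]
Then there is $I\subseteq\N$ such that the distance between consecutive jumps of $1_I$ tends to infinity and $\big(\frac1N\sum_{n\le N}b_n1_I(n)\big)_{N\in\N}$ diverges.
\end{lemma}

\begin{proof}
Put $L_0:=1$ and suppose that $L_{k-1}$ has been chosen. There are arbitrarily large $N$ with
\[
\sum_{n=1}^N\Big|\sum_{h=1}^kb_{n+h}\Big|\ge\frac34\,ckN.
\]
The integers $n$ in some residue class modulo $k$ contribute at least $\frac34cN$ to the outer sum, and the corresponding blocks $\{n+1,\dots,n+k\}$ are pairwise disjoint. Those blocks which are not contained in $]kL_{k-1}+k,N]$ contribute at most $kL_{k-1}+3k$. For $N$ large enough, the remaining blocks $Q$ thus satisfy $\sum_Q|\sum_{n\in Q}b_n|\ge cN/2$.

Every finite family of complex numbers $w_Q$ has a subfamily whose sum has modulus at least $\frac14\sum_Q|w_Q|$, as one sees by considering the signs of the real and imaginary parts. With $L_k:=N$ we therefore find a union $I_k\subseteq\,]kL_{k-1}+k,L_k]$ of blocks such that
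\[
\Big|\sum_{n\in I_k}b_n\Big|\ge\frac c8\,L_k .
\]

Let $I:=\bigcup_kI_k$. The jumps of $1_{I_k}$ lie in one residue class modulo $k$, and they exceed $L_{k-1}$ by at least $k$. Hence the distance between consecutive jumps of $1_I$ tends to infinity. Finally, $|\frac1N\sum_{n\le N}b_n1_I(n)|$ is at most $1/k$ for $N=kL_{k-1}$, while it is at least $c/8-L_{k-1}/L_k\ge c/8-1/k$ for $N=L_k$.
\end{proof}

\begin{theorem}\label{theo:main}
For a bounded sequence $a$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $a$ is diffuse.
\item[(ii)] $\|A_N(a,T)x\|\to0$ for every Banach space $E$ not containing $\ell_1$, every power bounded operator $T$ on $E$, and every $x\in E$.
\item[(iii)] $a$ modulates every power bounded operator on every Banach space not containing $\ell_1$.
\item[(iv)] $(A_N(a,T)x)_{N\in\N}$ is weakly Cauchy for every $x\in c_0$ and every invertible operator $T$ on $c_0$ with $\sup_{n\in\Z}\|T^n\|<\infty$.
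\end{enumerate}
\end{theorem}

\begin{proof}
By the Rosenthal--Dor theorem and Corollary \ref{coro:diffuse} (a), (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (iv).

Assume that (i) fails, so that $c:=\sigma(\{\zeta\})>0$ for some $\zeta\in\T$ and some spectral measure $\sigma$ of $a$. After scaling we may suppose that $|a_n|\le1$. By \eqref{eq:atoms}, and because $t\ge t^2$ on $[0,1]$, the sequence $b_n:=a_n\overline\zeta^{\,n}$ satisfies the hypothesis of Lemma \ref{lem:test set}. Let $I$ be the set provided by the lemma and put $\xi:=1_I$. Let $S$ be the left shift on $\{0,1\}^\Z$ and let $K$ be the closure of $\{S^n\xi:\,n\in\Z\}$. Since $I$ has a least element, the points $S^n\xi$ are pairwise distinct, so $K$ is infinite.

The set $K_0$ of all sequences with at most one jump is closed and countable, and its only accumulation points are the two constant sequences. If $|n_j|\to\infty$, then every cluster point of $(S^{n_j}\xi)_{j\in\N}$ lies in $K_0$, because $\xi$ has no jumps on the negative integers and its consecutive jumps move apart. Thus all accumulation points of $K$ lie in $K_0$. It follows that $K$ is countable and that its third derived set is empty. For an infinite compact metric space with these properties, $C(K)$ is isomorphic to $c_0$, see \cite{BP}.

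The operator $Tu:=\overline\zeta\,(u\circ S)$ is a surjective isometry of $C(K)$. For the function $x(\eta):=\eta_0$ we have
\[
\big(A_N(a,T)x\big)(\xi)=\frac1N\sum_{n=1}^Nb_n1_I(n),
\]
which diverges. Transferring $T$ and $x$ to $c_0$, we see that (iv) fails.
\end{proof}

Let $\W(E)$ be the set of bounded sequences which modulate every power bounded operator on $E$. We call $a$ \emph{negligible} if $\frac1N\sum_{n\le N}|a_n|\to0$.

\begin{corollary}\label{coro:trichotomy}
Let $E$ have an unconditional basis.
\begin{enumerate}
\item[(a)] If $E$ is reflexive, then $\W(E)$ consists of the bounded Hartman sequences.
\item[(b)] If $E$ is not reflexive and does not contain $\ell_1$, then $\W(E)$ consists of the diffuse sequences.
\item[(c)] If $E$ contains $\ell_1$, then $\W(E)$ consists of the bounded negligible sequences.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is the result from \cite{LOT} recalled in the introduction. If $F$ is isomorphic to a complemented subspace of $E$, then $\W(E)\subseteq\W(F)$, since an operator on that subspace can be extended by zero on a complement. By James' theorems on unconditional bases \cite[Section 3.3]{AK}, $E$ contains a complemented copy of $c_0$ in case (b) and a complemented copy of $\ell_1$ in case (c). Hence (b) follows from Theorem \ref{theo:main}.

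In case (c), let $R$ be the right shift on $\ell_1(\N_0)$, with unit vectors $e_n$. The vectors $A_N(a,R)e_0=\frac1N\sum_{n\le N}a_ne_n$ tend to zero in each coordinate. So they converge in norm only if $a$ is negligible. Conversely, negligible sequences obviously modulate every power bounded operator.
\end{proof}

The three classes are different. The constant sequence $1$ is a Hartman sequence which is not diffuse, and we shall see next that $\mu$ is diffuse but not negligible.

\section{M\"obius averages of power bounded operators}\label{sec:Moebius}

We use three results from number theory. The first is the classical relation $\frac1N\sum_{n\le N}\mu(n)^2\to6/\pi^2$. The second is Davenport's estimate \cite{Da}, which we need only in the form
\begin{equation}\label{eq:Davenport}
\max_{\zeta\in\T}\Big|\frac1N\sum_{n=1}^N\mu(n)\zeta^n\Big|=O\Big(\frac1{\log N}\Big).
\end{equation}
The third is the theorem of Matom\"aki, Radziwi\l\l\ and Tao \cite[Theorem 1.7]{MRT}, by which
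\begin{equation}\label{eq:MRT}
\forall\,\zeta\in\T:\quad\lim_{H\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\Big|\frac1H\sum_{h=1}^H\mu(n+h)\zeta^h\Big|=0 .
\end{equation}
By \eqref{eq:atoms} and \eqref{eq:MRT}, the sequence $\mu$ is diffuse.

\begin{theorem}\label{theo:Moebius}
For a Banach space $E$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $E$ does not contain $\ell_1$.
\item[(ii)] For every closed subspace $F\subseteq E$, every power bounded operator $T$ on $F$, and every $x\in F$,
\[
\lim_{N\to\infty}\Big\|\frac1N\sum_{n=1}^N\mu(n)T^nx\Big\|=0 .
\]
\item[(iii)] Every power bounded operator on every closed subspace of $E$ satisfies \eqref{eq:weak Moebius}.
\end{enumerate}
If $E$ has an unconditional basis, or if $E=C(K)$ with $K$ compact metric, they are also equivalent to the following.
\begin{enumerate}
\item[(iv)] Every power bounded operator on $E$ satisfies \eqref{eq:weak Moebius}.
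\end{enumerate}
\end{theorem}

\begin{proof}
Since $\mu$ is diffuse, (i) implies (ii) by Theorem \ref{theo:main}. It is clear that (ii) implies (iii) and that (iii) implies (iv).

As observed in \cite{AL}, the right shift $R$ on $\ell_1(\N_0)$ does not satisfy \eqref{eq:weak Moebius}: the functional $(0,\mu(1),\mu(2),\dots)\in\ell_\infty$ maps $A_N(\mu,R)e_0$ to $\frac1N\sum_{n\le N}\mu(n)^2$. Thus (iii) implies (i). A space with an unconditional basis which contains $\ell_1$ contains a complemented copy of it, so for such spaces (iv) implies (i) as well.

Finally, suppose that $C(K)$ contains $\ell_1$. Then its dual is not separable, so $K$ is uncountable. By Miljutin's theorem \cite[Section 4.4]{AK}, $C(K)$ is isomorphic to $C(\{-1,0,1\}^{\N_0})$. On the latter space let $T$ be composition with the left shift and let $x(\eta):=\eta_0$. The value of $A_N(\mu,T)x$ at $(0,\mu(1),\mu(2),\dots)$ is again $\frac1N\sum_{n\le N}\mu(n)^2$, so (iv) fails.
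\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] Every non-reflexive space not containing $\ell_1$, for instance $c_0$ or the James space, gives a negative solution to \cite[Problem 1]{AL}. By Corollary \ref{coro:diffuse} (b), so does every non-reflexive space on which each operator is a scalar multiple of the identity plus a compact operator, because such operators have countable spectrum.
\item[(ii)] Theorem \ref{theo:Moebius} also holds for real Banach spaces, which are admitted in \cite{AL}. A weakly precompact orbit remains weakly precompact in the complexification, so Corollary \ref{coro:diffuse} (a) applies there, and the counterexamples in the proof are real.
\end{enumerate}
\end{remark}

The next result should be set against \cite[Propositions 2.3 and 2.4]{AL}, which give a better rate but only for polynomially bounded operators. It applies to all power bounded operators on uniformly convex spaces.

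\begin{corollary}\label{coro:rate}
There are absolute constants $C$ and $N_0$ with the following property. If $E$ has type $p>1$ with constant $\tau$ and $T$ is power bounded on $E$, then
\[
\forall\,N\ge N_0:\quad\Big\|\frac1N\sum_{n=1}^N\mu(n)T^n\Big\|\le C\,\tau M^2\,(\log\log N)^{\frac1p-1}.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{theo:type} with $k=\lfloor\frac12\log\log N\rfloor$. Then $5^k\le(\log N)^{0.81}$, so \eqref{eq:Davenport} gives $\sqrt k\,5^k\varepsilon_N=O(1/k)$.
\end{proof}

Reflexivity alone does not give convergence in operator norm. If $T$ is the direct sum of the cyclic shifts on $\big(\bigoplus_m\ell_1^m\big)_{\ell_2}$, then $\|A_N(\mu,T)\|=\frac1N\sum_{n\le N}\mu(n)^2$ for every $N$.

The preprint \cite{OAI} proves the corrected binary Elliott conjecture for ordinary averages. For the M\"obius function this says that
\begin{equation}\label{eq:two-point}
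\forall\,h\in\N:\quad\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu(n)\mu(n+h)=0 .
\end{equation}
With this input, Theorem \ref{theo:criterion} also settles \cite[Problem 2]{AL}, since for a rigid contraction every vector satisfies condition (a) below. For rigid dynamical systems, M\"obius disjointness was obtained earlier in \cite{KLR} under additional conditions on the rigidity.

\begin{corollary}\label{coro:rigid}
Let $T$ be power bounded on an arbitrary Banach space $E$ and let $x\in E$. Then \eqref{eq:two-point} implies $\|A_N(\mu,T)x\|\to0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $T^{n_k}x\to x$ weakly for some integers $n_k\to\infty$.
\item[(b)] The spectrum of $T$ meets $\T$ in a set of Lebesgue measure zero.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:two-point}, the only spectral measure of $\mu$ is $6/\pi^2$ times normalized Lebesgue measure. By Proposition \ref{prop:vector} (b) and (c), all spectral measures of $x$ are singular. Now apply Theorem \ref{theo:criterion}.
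\end{proof}

We close with two examples. The first shows that Theorem \ref{theo:Moebius} cannot be deduced from estimates like \eqref{eq:Davenport} alone, even with a power saving. Indeed, by Theorem \ref{theo:main}, its case $E=c_0$ is already equivalent to the diffuseness of $\mu$.

\begin{example}
Let $a_n:=\exp(2\pi i\sqrt n)$. Van der Corput's second derivative estimate, applied on dyadic intervals, gives
\[
\max_{\zeta\in\T}\Big|\sum_{n=1}^Na_n\zeta^n\Big|=O(N^{3/4}).
\]
Hence $a$ modulates every power bounded operator on a reflexive space. By Theorem \ref{theo:type}, its averages tend to zero in operator norm on every space of nontrivial type. However, $a_{n+h}\overline{a_n}\to1$ for each $h$, so the only spectral measure of $a$ is the point mass at $1$. By Theorem \ref{theo:main} there are a power bounded operator $T$ on $c_0$ and $x\in c_0$ such that $(A_N(a,T)x)_{N\in\N}$ is not even weakly Cauchy.
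\end{example}

The second example shows that the restriction to bounded weights matters already for reflexive spaces. Eisner and Lin \cite{EL} show that the weight equal to $\log n$ at primes $n$, and to $0$ elsewhere, modulates an operator exactly when the averages along the primes converge, and that this is the case for all Hilbert space contractions. In particular, this weight is a Hartman sequence.

\begin{example}
There is a surjective isometry $T$ of a reflexive Banach space for which the averages $\frac1{\pi(N)}\sum_{p\le N}T^px$ over the primes $p$ fail to converge weakly for some $x$.

By Brun's sieve, for each fixed $h\in\N$ there are only $o(\pi(N))$ primes $p\le N$ with $p+h$ prime. Put $L_0:=2$. Given $L_{k-1}$, choose $L_k'>L_{k-1}$ with $\pi(L_k')\ge k\,\pi(L_{k-1})$. Then choose $L_k$ so large that the set $I_k$ of primes in $]L_k',L_k]$ having no other prime within distance $k$ has at least $\pi(L_k)/2$ elements. The gaps of $I:=\bigcup_kI_k$ tend to infinity. The proportion of primes up to $N$ which belong to $I$ is at most $1/k$ for $N=L_k'$ and at least $1/2$ for $N=L_k$.

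Let $\xi:=1_I$, let $K$ be the closure of its orbit under the shift $S$ on $\{0,1\}^\Z$, and define $Tu:=u\circ S$ on $C(K)$ and $x(\eta):=\eta_0$. Every accumulation point of $K$ has at most one nonzero entry. Hence the pairwise distinct points $S^m\xi$ are isolated in $K$. Suppose that $|n_j|\to\infty$ and $S^{n_j}\xi\to\eta$. Then $(T^{n_j}x)(S^m\xi)\to\eta_m$ for each $m\in\Z$, and $T^{n_j}x\to0$ at all other points of $K$. The pointwise limit is zero or the indicator function of an isolated point, so it is continuous and the convergence is weak. Thus $\{T^nx:\,n\in\Z\}$ is relatively weakly compact, and its closed absolutely convex hull $W$ is weakly compact.

Let $\|\cdot\|_m$ be the Minkowski functional of $2^mW+2^{-m}B_{C(K)}$, where $B_{C(K)}$ is the closed unit ball. By \cite{DFJP}, the space
\[
F:=\Big\{u\in C(K):\ \|u\|_F^2:=\sum_{m=1}^\infty\|u\|_m^2<\infty\Big\}
\]
is reflexive, contains $W$, and embeds continuously into $C(K)$. Since $T$ maps both $W$ and $B_{C(K)}$ onto themselves, it restricts to a surjective isometry of $F$. Evaluation at $\xi$ is continuous on $F$, and it maps $\frac1{\pi(N)}\sum_{p\le N}T^px$ to the proportion of primes up to $N$ which belong to $I$. This proportion diverges.
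\end{example}

\begin{thebibliography}{99}

\bibitem{AKLR}
e.~H. el~Abdalaoui, J.~Ku\l aga-Przymus, M.~Lema\'nczyk, and T.~de~la Rue.
\newblock M\"obius disjointness for models of an ergodic system and beyond.
\newblock {\em Israel J. Math.}, 228:707--751, 2018.

\bibitem{AL}
e.~H. el~Abdalaoui and M.~Lin.
\newblock Operator ergodic theorems with M\"obius ``weights''.
\newblock Preprint, arXiv:2607.15960, 2026.

\bibitem{AK}
F.~Albiac and N.~J. Kalton.
\newblock {\em Topics in Banach space theory}, volume 233 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 2006.

\bibitem{BP}
C.~Bessaga and A.~Pe\l czy\'nski.
\newblock Spaces of continuous functions (IV).
\newblock {\em Studia Math.}, 19:53--62, 1960.

\bibitem{CKM}
J.~Coquet, T.~Kamae, and M.~Mend\`es~France.
\newblock Sur la mesure spectrale de certaines suites arithm\'etiques.
\newblock {\em Bull. Soc. Math. France}, 105:369--384, 1977.

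\bibitem{Da}
H.~Davenport.
\newblock On some infinite series involving arithmetical functions (II).
\newblock {\em Quart. J. Math. Oxford Ser.}, 8:313--320, 1937.

\bibitem{DFJP}
W.~J. Davis, T.~Figiel, W.~B. Johnson, and A.~Pe\l czy\'nski.
\newblock Factoring weakly compact operators.
\newblock {\em J. Funct. Anal.}, 17:311--327, 1974.

\bibitem{Dor}
L.~E. Dor.
\newblock On sequences spanning a complex $l_1$ space.
\newblock {\em Proc. Amer. Math. Soc.}, 47:515--516, 1975.

\bibitem{EL}
T.~Eisner and M.~Lin.
\newblock On modulated ergodic theorems.
\newblock {\em J. Nonlinear Var. Anal.}, 2:131--154, 2018. arXiv:1709.05322.

\bibitem{FLW}
V.~P. Fonf, M.~Lin, and P.~Wojtaszczyk.
\newblock Ergodic characterizations of reflexivity of Banach spaces.
\newblock {\em J. Funct. Anal.}, 187:146--162, 2001.

\bibitem{GM}
E.~Glasner and M.~Megrelishvili.
\newblock Representations of dynamical systems on Banach spaces not containing $l_1$.
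\newblock {\em Trans. Amer. Math. Soc.}, 364:6395--6424, 2012.

\bibitem{Hu}
W.~Huang.
\newblock Tame systems and scrambled pairs under an abelian group action.
\newblock {\em Ergodic Theory Dynam. Systems}, 26:1549--1567, 2006.

\bibitem{HWY}
W.~Huang, Z.~Wang, and X.~Ye.
\newblock Measure complexity and M\"obius disjointness.
\newblock {\em Adv. Math.}, 347:827--858, 2019.

\bibitem{JL}
L.~K. Jones and M.~Lin.
\newblock Unimodular eigenvalues and weak mixing.
\newblock {\em J. Funct. Anal.}, 35:42--48, 1980.

\bibitem{KKLR}
A.~Kanigowski, J.~Ku\l aga-Przymus, M.~Lema\'nczyk, and T.~de~la Rue.
\newblock On arithmetic functions orthogonal to deterministic sequences.
\newblock {\em Adv. Math.}, 428:109138, 2023.

\bibitem{KLR}
A.~Kanigowski, M.~Lema\'nczyk, and M.~Radziwi\l\l.
\newblock Rigidity in dynamics and M\"obius disjointness.
\newblock {\em Fund. Math.}, 255:309--336, 2021.

\bibitem{LOT}
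M.~Lin, J.~Olsen, and A.~Tempelman.
\newblock On modulated ergodic theorems for Dunford--Schwartz operators.
\newblock {\em Illinois J. Math.}, 43:542--567, 1999.

\bibitem{MRT}
K.~Matom\"aki, M.~Radziwi\l\l, and T.~Tao.
\newblock An averaged form of Chowla's conjecture.
\newblock {\em Algebra Number Theory}, 9:2167--2196, 2015.

\bibitem{OAI}
OpenAI.
\newblock Ordinary two-point correlations of multiplicative functions.
\newblock Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem{Pi}
G.~Pisier.
\newblock Remarques sur un r\'esultat non publi\'e de B.~Maurey.
\newblock In {\em S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp.\ No.~5. \'Ecole Polytechnique, Palaiseau, 1981.

\bibitem{Ro}
H.~P. Rosenthal.
\newblock A characterization of Banach spaces containing $l^1$.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 71:2411--2413, 1974.

\end{thebibliography}

\end{document}
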